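# A sharp synchronisation–chaos transition for the Hopf normal form with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the top Lyapunov exponent of the Hopf normal form with additive noise changes sign exactly once as the shear increases, and does so transversally. This holds at every noise level before and at the deterministic bifurcation, and for both strong and weak noise after it. For all parameters we prove that the exponent is real-analytic, and we give an explicit synchronisation criterion, which has the optimal order for a weakly perturbed limit cycle.

## 1. Results

Consider the equation in $\mathbb C$
$$d\xi_t=\big((\alpha+i\omega)\xi_t-(a+ib)|\xi_t|^2\xi_t\big)\,dt+\sigma\,dB_t,\qquad a,\sigma>0,$$
where $B$ is a standard planar Brownian motion and $b$ is the shear. The top Lyapunov exponent is independent of $\omega$, is even in $b$, and scales as [B, Prop. 3.1]
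$$\lambda_{\rm top}=\sigma\sqrt a\;\lambda(\mu,b/a),\qquad \mu=\frac{\alpha}{\sigma\sqrt a}.$$
Here $\lambda(\mu,b)$ is the exponent for $a=\sigma=1$. If $\lambda<0$, trajectories synchronise [DELR, Thm. B]. An SRB measure exists if and only if $\lambda>0$ [LZ].

### Previous results

* Doan, Engel, Lamb and Rasmussen [DELR, Thm. C], extending [DNR], proved $\lambda<0$ below an explicit shear. With the normalising constant corrected in [B, Rem. 2.1], their threshold is asymptotic to $\mu^2$ as $\mu\to-\infty$, but tends to $0$ as $\mu\to+\infty$. They conjectured a transition to chaos at a critical shear.
* Chemnitz and Engel [CE] found the limit of $\lambda(\mu,\beta\mu)/\mu$ as $\mu\to+\infty$, giving the first positive exponents.
* Baxendale [B] proved $\lambda>0$ for all sufficiently large $|b|$, which is Conjecture D of [DELR]. He also proved $\lambda<0$ for $|b|\le k_0$, with an unspecified universal $k_0>0$. For large $\mu$ he determined the sign when $b$ is bounded, and when $b/\mu$ stays away from $0$ and from a constant $\sqrt{2c_*}$. These results do not cover $1\ll b\ll\mu$.
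* Breden, Chu, Lamb and Rasmussen [BCLR] treated $a=\alpha=4$, $\sigma=\sqrt2$ with computer assistance. They determined the sign for all $b\in[0,30]$ outside $(21.5322,21.5381)$.
* Lian and Zhang [LZ] proved continuity in $b$.

A unique critical shear is known for a solvable model on the cylinder [ELR]. To my knowledge it was not known for any parameters of the Hopf normal form.

### New results

**Theorem 1.** *The function $\lambda$ is real-analytic on $\mathbb R^2$, and $\lambda(\mu,b)<0$ whenever $b^2\le1+\mu^2/5$. In the original parameters,*
$$b^2\le a^2+\frac{a\alpha^2}{5\sigma^2}\quad\Longrightarrow\quad\lambda_{\rm top}<0 .$$

Thus one can take $k_0=1$, and the regime $1\ll b\ll\mu$ is settled. By (F2) below, the criterion is optimal up to a universal factor for all $\mu\ge0$.

**Theorem 2.** *There is $\mu_1<\infty$ such that, if $\mu\le1$ or $\mu\ge\mu_1$, there is a unique $b_c(\mu)>0$ with $\lambda(\mu,b_c)=0$. It satisfies*
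$$\lambda(\mu,b)<0\ \text{ for }|b|<b_c,\qquad \lambda(\mu,b)>0\ \text{ for }|b|>b_c,\qquad \partial_b\lambda(\mu,b_c)>0 .$$
*The function $b_c$ is real-analytic, and there is $\beta_*\in[1,\infty)$ such that*
$$b_c(\mu)\sim\beta_*\mu^2\quad(\mu\to-\infty),\qquad b_c(\mu)\sim\sqrt{2c_*}\,\mu\quad(\mu\to+\infty).$$

The condition $\mu\le1$ means $\alpha\le\sigma\sqrt a$. The constant $\sqrt{2c_*}\approx2.66$ is the one found in [CE, B].

I do not prove uniqueness in the bounded window $1<\mu<\mu_1$, and $\mu_1$ is not explicit. In that window, Theorem 1 and (F2) show that there are finitely many zeros.

The method is to expand the projective process in Fourier modes, weighting mode $n$ by $1/n$. This is the classical Möbius-invariant $H^{-1/2}$ norm on the circle, and it makes the projective drift skew-symmetric. The exponent then has a resolvent formula, as effective diffusivities do in [AM]. Section 3 adapts the Thouless formula for random Schrödinger operators [T, JM], with the shear as spectral parameter.

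### Quoted facts

From now on $a=\sigma=1$. Let $E$ denote integration against the probability density $\nu(s)\propto e^{\mu s-s^2/2}$ on $(0,\infty)$, and put $m=Es$. Integration by parts gives
$$\mu EF=E[sF-F']-\nu(0)F(0),\qquad\text{in particular}\quad m-\mu=\nu(0).\tag{1}$$

**(F1)** [B, §1.1, with $s=r^2$]. The diffusion on $(0,\infty)\times\mathbb R/\pi\mathbb Z$
$$ds=2(1+\mu s-s^2)\,dt+2\sqrt s\,dB^1,\qquad d\psi=s(2b\cos^2\psi+\sin2\psi)\,dt-s^{-1/2}dB^2$$
has a unique invariant probability $\Pi_b$. Its $s$-marginal is $\nu$, and
$$\lambda=\mu-2m+G,\qquad G=\int s(b\sin2\psi-\cos2\psi)\,d\Pi_b .$$

**(F2)** [B, Cor. 3.2]. There is a universal $k$ such that $\lambda>0$ for $|b|\ge k(1+\mu_++\mu_-^2)$.

**(F3)** [CE; ELR; see also B, §2.2]. For $\beta>0$, $\lambda(\mu,\beta\mu)/\mu\to2\Psi(\beta^2/2)$ as $\mu\to+\infty$, where
$$2\Psi(\zeta)=\frac{\int_0^\infty(u-1)u^{-1/2}e^{-V(u)/\zeta}du}{\int_0^\infty u^{-1/2}e^{-V(u)/\zeta}du},\qquad V(u)=\frac{u^3}6-\frac u2 .$$
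The function $\Psi$ is negative on $(0,c_*)$ and positive on $(c_*,\infty)$, with $c_*\approx3.54$.

We write $\kappa=\sqrt{1+b^2}$ for real $b$. Then $|G|\le\kappa m$.

## 2. A resolvent formula

For $n\ge1$ define the operator and its bilinear form
$$\mathcal A_nF=-\frac{(s\nu F')'}{n\nu}+\frac nsF,\qquad \mathcal E_n(F,H)=E\Big[\frac snF'H'+\frac nsFH\Big],$$
and put $\mathcal E_n(F)=\mathcal E_n(F,\bar F)$. Let $\mathcal H$ be the Hilbert space of sequences $v=(v_n)_{n\ge1}$ in $H^1_{\rm loc}(0,\infty)$ with $\|v\|^2=\sum\mathcal E_n(v_n)<\infty$. We use the bilinear pairing $\langle f,v\rangle=\sum Ef_nv_n$. The dual norm satisfies
$$\|f\|_*^2\le\sum_nE\frac sn|f_n|^2.\tag{2}$$

Fix $\eta\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$, and let $\eta_j(s)=\eta(j^{-1}\log s)$. Then $|s\eta_j'|\le C/j$ and $Es\eta_j'^2\le C/j$. By the first bound, finite sequences of $C_c^\infty$ functions are dense in $\mathcal H$.

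Expanding $E\frac sn|F'-\theta nF/s|^2\ge0$ and using (1) gives, for real $\theta$,
$$\mathcal E_n(F)\ge E\Big[\Big(\frac{(1-\theta^2)n}s+\theta(s-\mu)\Big)|F|^2\Big].\tag{3}$$
Taking $\theta=1$ and using $\mu\le s/2+\mu_+^2/(2s)$, we get
$$Es|F|^2\le(2+\mu_+^2)\,\mathcal E_n(F).\tag{4}$$
Both inequalities extend from $C_c^\infty$ by density.

Let $g_n(s)$ be the conditional expectation of $e^{2in\psi}$ given $s$ under $\Pi_b$. Thus $g_0=1$ and $|g_n|\le1$. The generator of $s$ is $F\mapsto2(s\nu F')'/\nu$. Testing invariance on $F(s)e^{2in\psi}$, with $F\in C_c^\infty$, gives
$$\mathcal A_ng_n=s\,(ib\,g_n+p\,g_{n+1}-\bar p\,g_{n-1})\qquad(n\ge1)\tag{5}$$
with $p=(1+ib)/2$. This holds in distributions, so the $g_n$ are smooth.

**Lemma 3.** *Let $b\in\mathbb R$ and $p\in\mathbb C$. Every uniformly bounded solution of (5) with constant $g_0$ satisfies*
$$\sum_{n\ge1}\mathcal E_n(g_n)=-\operatorname{Re}(p\,Es\bar g_0g_1).$$
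*The same holds if $\nu$ is replaced by $e^{-s}$.*

*Proof.* Integration by parts gives
$$\mathcal E_n(\eta_jg_n)=\operatorname{Re}E[\eta_j^2\bar g_n\mathcal A_ng_n]+\tfrac1nEs\eta_j'^2|g_n|^2 .$$
Let $j\to\infty$. Fatou's lemma shows that $\mathcal E_n(g_n)<\infty$, so $\eta_jg_n\to g_n$ in energy. Hence
$$\mathcal E_n(g_n)=J_n-J_{n-1},\qquad J_n=\operatorname{Re}(p\,Es\bar g_ng_{n+1}).$$
The $J_n$ are bounded, so $\sum\mathcal E_n(g_n)<\infty$. Finally $|J_n|^2\le C(Es^3)\,\mathcal E_n(g_n)\to0$. ∎

Define the rotation number $\rho(b)=\int s(2b\cos^2\psi+\sin2\psi)\,d\Pi_b$. The definitions and Lemma 3 give
$$G-i\rho=-ibm-(1+ib)Esg_1,\qquad G=2\|g\|^2.\tag{6}$$

For complex $b$ define $\mathcal L_b:\mathcal H\to\mathcal H^*$ by
$$(\mathcal L_bv)_n=\mathcal A_nv_n-s\Big(ibv_n+\frac{1+ib}2v_{n+1}-\frac{1-ib}2v_{n-1}\Big),\qquad v_0:=0 .$$
It is bounded by (4), and
$$\operatorname{Re}\langle\mathcal L_bv,\bar v\rangle=\|v\|^2+\frac{\operatorname{Im}b}2\sum_{n\ge0}Es|v_n+v_{n+1}|^2 .$$
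By Lax–Milgram, $\mathcal L_b$ is invertible with $\|\mathcal L_b^{-1}\|\le1$ when $\operatorname{Im}b\ge0$. Put $\mathbf e=(s,0,0,\dots)\in\mathcal H^*$ and
$$\Omega(b)=-ibm+\frac{1+b^2}2\langle\mathbf e,\mathcal L_b^{-1}\mathbf e\rangle.\tag{7}$$
This function is holomorphic near the closed upper half-plane and is $O(1+|b|^2)$ on that half-plane. It satisfies $\Omega(-\bar b)=\overline{\Omega(b)}$ and $\Omega(i)=m$. For real $b$, (5) says $\mathcal L_bg=-\frac{1-ib}2\mathbf e$. So (6) gives
$$\Omega(b)=G-i\rho\qquad(b\in\mathbb R).\tag{8}$$

**Proof of analyticity in Theorem 1.** Write $\mu=\mu_0+2\delta$ and $v=e^{-\delta s}\tilde v$. By (4) at $\mu$ and at $\mu_0$, this substitution is an isomorphism between the two spaces $\mathcal H$.

Up to an analytic normalising factor, the form of $\mathcal L_b$ becomes the form at $\mu_0$ with $\partial_s$ replaced by $\partial_s-\delta$. By (4), this is a polynomial in $(\delta,b)$ with bounded forms as coefficients. Up to the same factor, $\mathbf e$ becomes $(se^{\delta s},0,\dots)$, which is entire in $\delta$ with values in $\mathcal H^*$ by (2). Hence (7) is jointly analytic, and so is $\lambda=\mu-2m+\operatorname{Re}\Omega$. ∎

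## 3. A Thouless formula and the synchronisation criterion

**The rotation number is nondecreasing.** Let $b<b'$. Run stationary versions of the two diffusions with the same $s$-path and the same $B^2$. Choose lifts with $\psi_0^b\in[0,\pi)$ and $\psi_0^{b'}\in[\pi,2\pi)$. Subtracting the common noise term leaves two ODEs whose drift is nondecreasing in the shear, so $\psi^b_t\le\psi_t^{b'}$. Taking expectations gives $0\le2\pi+t(\rho(b')-\rho(b))$ for all $t>0$. Thus $\rho(b)\le\rho(b')$.

The map $b\mapsto u=1+b^2$ sends the open upper half-plane conformally onto $\mathbb C\setminus[1,\infty)$. Put
$$W(u)=\Omega(b)-m,\qquad N(t)=\pi^{-1}\rho(\sqrt{t-1})\quad(t\ge1).$$
Then $N$ is continuous and nondecreasing, $N(1)=0$, and $N(t)=O(\sqrt t)$.

**Proposition 4.** *For $u\notin[1,\infty)$,*
$$W(u)=\int_1^\infty\log(1-u/t)\,dN(t).$$

*Proof.* By (8), $\Omega(b)/(b+i)$ is bounded on $\mathbb R$. It grows at most linearly in the upper half-plane, so it is bounded there by Phragmén–Lindelöf. Since $W(0)=0$, the function $W(u)/u$ is holomorphic off the cut and is $O(|u|^{-1/2})$. Its boundary values are continuous, and $W(t+i0)-W(t-i0)=-2\pi iN(t)$. Cauchy's formula gives
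$$\frac{W(u)}u=-\int_1^\infty\frac{N(t)}{t(t-u)}\,dt .$$
Integrating by parts proves the claim. ∎

Put $I_j=\int t^{-j}dN\in[0,\infty)$ for $j=1,2$. The inequality $\log x\le x-1$ gives $\log|1-z|\le-\operatorname{Re}z+|z|^2/2$. Apply this in Proposition 4 and let $u$ approach the cut. With (1) and (8), we obtain for real $b$
$$\lambda+\nu(0)\le-I_1u+\tfrac12I_2u^2,\qquad u=1+b^2.\tag{9}$$
The moments $I_j$ can be estimated because $\mathcal L_b$ is triangular at $b=i$.

**Lemma 5.** *Let*
$$P=E\frac s{4+s^2},\qquad f(s)=\frac{3s}{(1+s^2)(4+s^2)}+\frac{4s^3}{(1+s^2)^4}.$$
*Then $2I_1\le P+Ef$ and $I_2\le I_1-P/2$.*

*Proof.* Near $u=0$ write $\gamma=-ib=\sqrt{1-u}$ and $v=\mathcal L_b^{-1}\mathbf e$. The first two components of $\mathcal L_bv=\mathbf e$ are
$$(\mathcal A_1+\gamma s)v_1=s+\tfrac{1-\gamma}2sv_2,\qquad(\mathcal A_2+\gamma s)v_2=\tfrac{1-\gamma}2sv_3-\tfrac{1+\gamma}2sv_1 .$$
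At $u=0$ we have $v_1=\phi$ and $v_2=-\phi_2$, where
$$\phi=(\mathcal A_1+s)^{-1}s,\qquad \phi_2=(\mathcal A_2+s)^{-1}(s\phi)$$
are real. Differentiating the first equation at $u=0$ gives $(\mathcal A_1+s)\partial_uv_1=\frac12s\phi-\frac14s\phi_2$. Hence
$$Es\,\partial_uv_1=\tfrac12Es\phi^2-\tfrac14Es\phi\phi_2 .$$
Compare $W=(\gamma-1)m+\frac u2Esv_1$ with $W=-I_1u-\frac12I_2u^2+O(u^3)$. This yields
$$2I_1=m-Es\phi,\qquad4I_2=m-2Es\phi^2+Es\phi\phi_2 .$$

By the Dirichlet principle, $2I_1=\min_F\{\mathcal E_1(F)+Es(1-F)^2\}$ over real $F$. The choice $F=s^2/(1+s^2)$ gives $2I_1\le P+Ef$.

Dropping the derivative term in $\mathcal E_2$ gives
$$Es\phi\phi_2=\max_F\{2Es\phi F-\mathcal E_2(F)-EsF^2\}\le E\frac{s^3\phi^2}{s^2+2}.$$
So $4I_2\le m-Eq\phi^2$, where $q=s(s^2+4)/(s^2+2)$. Finally,
$$q\phi^2\ge2s\phi-\frac{s^2}q=2s\phi-s+\frac{2s}{s^2+4},$$
which gives $4I_2\le4I_1-2P$. ∎

**Lemma 6.** *If $\mu\ge0$, then $\mu^2Ef\le10P$.*

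*Proof.* Write $t=s^2$, $F_0=\frac{10}3(2+t)^{-3/2}$ and $F_1=\frac{20}{3}(4+t)^{-1}$. Primes denote $d/ds$. We claim
$$f\le F_0,\qquad sF_0-F_0'\le F_1,\qquad sF_1-F_1'\le\frac{10s}{4+t}.$$
Given these, (1) yields $\mu^2Ef\le\mu^2EF_0\le\mu EF_1\le10P$.

For the first claim, $s\sqrt{2+t}\le1+t$ gives
$$(2+t)^{3/2}f\le(2+t)\Big(\frac3{4+t}+\frac{4t}{(1+t)^3}\Big)=\frac{10}3-\frac{t^4+13t^3-3t^2-29t+22}{3(4+t)(1+t)^3}.$$
The last numerator is positive because $3t^2\le2t^3+1$ and $30t\le10t^3+20$.

The second claim is equivalent to
$$0\le4(t+2)^5-t(t+4)^2(t+5)^2=3t^5+22t^4+39t^3-40t^2-80t+128 .$$
This holds because $40t^2\le20t^4+20$ and $81t\le27t^3+54$.

The third follows from $sF_1-F_1'=sF_1\big(1+\frac2{4+t}\big)\le\frac32sF_1$. ∎

**Proof of the criterion in Theorem 1.** By (9) and Lemma 5,
$$\lambda<\frac u4\big[2I_1(u-2)-uP\big].$$
The right side is negative if $u\le2$. If $\mu\ge0$ and $2<u\le2+\mu^2/5$, Lemmas 5 and 6 bound the bracket by $(u-2)Ef-2P\le0$.

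For $\mu<0$ the argument of [DELR] suffices. Indeed, (1) with $F=s$ gives $|\mu|m\le1$, so $\lambda\le m(\kappa-2-\mu^2)$. This is negative when $\kappa^2\le2+\mu^2/5$. ∎

## 4. Uniqueness of the critical shear for $\mu\le1$

### A formula for the derivative

Let $b>0$ and put
$$h_n=\Big(\frac{-i\kappa}{1+ib}\Big)^n\overline{g_n}=x_n+iy_n,\qquad (Tv)_n=s\Big(\frac\kappa2(v_{n+1}+v_{n-1})-bv_n\Big).$$
Here $x_n,y_n$ are real, and $T$ acts on $\mathcal H$ with the convention $v_0=0$. With $\mathcal A=\bigoplus\mathcal A_n$, equation (5) becomes
$$(\mathcal A-iT)h=\frac{i\kappa}2\mathbf e,\qquad\text{whose real part is}\quad\mathcal Ax=-Ty.\tag{10}$$
As before, $\|(\mathcal A-iT)^{-1}\|\le1$. Define
$$X=\|x\|^2,\qquad Y=\|y\|^2,\qquad S=\sum_{n\ge1}Esx_ny_n .$$
By (6) and (10),
$$G=2(X+Y)=\kappa Esy_1=\frac{\kappa^2}2\operatorname{Re}\langle\mathbf e,(\mathcal A-iT)^{-1}\mathbf e\rangle.\tag{11}$$
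Let $D=(\kappa^2/b)\partial_b$. Then $D\kappa=\kappa$ and $DT=T-s/b$. Differentiate the last expression in (11). Since $\mathcal A$ and $T$ are symmetric,
$$DG=2G+2\operatorname{Im}\langle(DT)h,h\rangle=2G+4\langle Ty,x\rangle-4S/b .$$
By (10), $\langle Ty,x\rangle=-X$. Therefore
$$\partial_b\lambda=\frac4{\kappa^2}\,(bY-S).\tag{12}$$

### Every zero is an upward crossing

**Proposition 7.** *If $\mu\le1$, $b\ge0$ and $\lambda(\mu,b)\ge0$, then $\partial_b\lambda(\mu,b)>0$.*

*Proof.* By Theorem 1, $b>1$, so $c=b/\kappa\in[0.7,1]$. For real functions write $(F,H)=EsFH$ and $|F|_s^2=(F,F)$. Put
$$z=\kappa y,\qquad X_n=\mathcal E_n(x_n),\qquad Z_n=\mathcal E_n(z_n).$$
Then $Y=(1-c^2)\sum Z_n$.

*Step 1: a lower bound on $z_1$.* We have
$$\nu(0)^{-1}\le\int_0^\infty e^{s-s^2/2}ds\le\sqrt e\,\big(1+\sqrt{\pi/2}\big)<4 .$$
So $m-\mu\ge\mu/4$, and $\lambda\ge0$ gives $G\ge2m-\mu\ge\frac65m$. By (11) and Cauchy–Schwarz, $G^2\le m|z_1|_s^2$. Hence
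$$|z_1|_s^2\ge\tfrac{12}5(X+Y)>0.\tag{13}$$

*Step 2: two Hardy inequalities.* Apply (3) with $\theta=\frac23$ for $n=1$ and with $\theta=\frac34$ for $n\ge2$. Since $\frac5{9s}+\frac s5\ge\frac23$ and $\frac7{8s}+\frac s6\ge\frac34$, we get
$$\mathcal E_1(F)\ge\tfrac7{15}|F|_s^2,\qquad\mathcal E_n(F)\ge\tfrac7{12}|F|_s^2\quad(n\ge2).\tag{14}$$

*Step 3: an upper bound on $z_1$.* Suppose $\partial_b\lambda\le0$. By (12), $c\sum Z_n\le\sum(x_n,z_n)$. With $\Theta=1-c^2+\frac25c\ge\frac25$, it follows that
$$X+Y\ge\sum_{n\ge1}Q_n,\qquad Q_n=X_n-\tfrac25(x_n,z_n)+\Theta Z_n .$$
For $n\ge2$, (14) and completing the square give
$$Q_n\ge d_2|z_n|_s^2,\qquad d_2=\tfrac7{12}\Theta-\tfrac{12}{175}>0 .$$
For $n=1$, put $w=x_1-\frac25z_1$. Then
$$Q_1=\big[\mathcal E_1(w)-\tfrac25(w,z_1)\big]+\tfrac45\mathcal E_1(x_1,z_1)+\big(\Theta-\tfrac4{25}\big)Z_1-\tfrac4{25}|z_1|_s^2 .$$
By (14), the bracket is at least $-\frac3{35}|z_1|_s^2$. The first component of (10) gives $\mathcal E_1(x_1,z_1)=c|z_1|_s^2-\frac12(z_1,z_2)$. Thus
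$$Q_1\ge d_1|z_1|_s^2-\tfrac25(z_1,z_2),\qquad d_1=\tfrac7{15}\big(\Theta-\tfrac4{25}\big)+\tfrac45c-\tfrac4{25}-\tfrac3{35}.$$
Summing over $n$ and completing the square in $z_2$, we obtain
$$X+Y\ge\Big(d_1-\frac1{25d_2}\Big)|z_1|_s^2 .$$

The functions $d_1,d_2$ are concave in $c$, and $d_2>0$. So the coefficient is concave, and it suffices to bound it at the endpoints:

| $c$ | $d_1$ | $d_2$ | $d_1-1/(25d_2)$ |
|---|---|---|---|
| $0.7$ | $>0.608$ | $>0.392$ | $>0.50$ |
| $1$ | $>0.666$ | $>0.164$ | $>0.42$ |

Hence $X+Y\ge0.42\,|z_1|_s^2$. This contradicts (13), because $0.42\cdot\frac{12}5>1$. ∎

For $\mu\le1$, the function $\lambda(\mu,\cdot)$ is negative at $0$ and, by (F2), positive for large $b$. By Proposition 7 it has exactly one positive zero, and its derivative there is positive.

## 5. Uniqueness for large $\mu$

We strengthen (F3) to convergence of derivatives.

**Proposition 8.** *As $\mu\to+\infty$, $\lambda(\mu,\beta\mu)/\mu\to2\Psi(\beta^2/2)$ in $C^1(K)$ for every compact interval $K\subset(0,\infty)$.*

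*Proof.* Let $b=\beta\mu$. All estimates below are uniform in $\beta\in K$. Put
$$L=(\kappa\mu^2/2)^{1/3},\qquad\varepsilon=2L^2(1-b/\kappa).$$
Then $L/\mu\to\ell=(\beta/2)^{1/3}$ and $\varepsilon\to\varepsilon_0=\ell^2/\beta^2$. Define
$$U_\varepsilon(t)=\frac{\operatorname{Ai}\big(e^{-i\pi/6}(t-i\varepsilon)\big)}{\operatorname{Ai}(e^{-2\pi i/3}\varepsilon)},\qquad t\ge0 .$$
The denominator is nonzero because the zeros of $\operatorname{Ai}$ are negative reals. We have $U_\varepsilon(0)=1$ and $i(U_\varepsilon''+\varepsilon U_\varepsilon)=tU_\varepsilon$. The function $U_\varepsilon$ and each of its derivatives are $O(e^{-t})$, locally uniformly in $\varepsilon$. For $a_n=U_\varepsilon(n/L)$, Taylor's formula therefore gives
$$i\Big(\frac\kappa2(a_{n+1}+a_{n-1})-ba_n\Big)=\frac{na_n}{\mu^2}+O(\mu^{-3}e^{-n/L}).$$

Let $\chi(s)=\eta(\log(s/\mu))$ and $\tilde h_n=\chi a_n$. The residual $(\mathcal A-iT)\tilde h-\frac{i\kappa}2\mathbf e$ has $n$-th component
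$$\chi\Big[\Big(\frac1s-\frac s{\mu^2}\Big)na_n+O(\mu^{-2}e^{-n/L})\Big]-\frac{(s\nu\chi')'}{n\nu}a_n-\frac{i\kappa}2s(1-\chi)\mathbf 1_{n=1}.$$
On the support of $\chi$ we have $s\asymp\mu$. Also $E(s-\mu)^2=O(1)$ and $\sum n|a_n|^2=O(\mu^2)$. By (2), the first term has squared dual norm $O(1/\mu)$.

The squared dual norms of the other two terms are at most $(Es\chi'^2)\sum|a_n|^2/n$ and $\kappa^2Es^3(1-\chi)^2$. Both are exponentially small, because $\chi=1$ when $s/\mu$ is near $1$.

By (10) and (4), it follows that
$$\|h-\tilde h\|^2=O(1/\mu),\qquad\sum Es|h_n-\tilde h_n|^2=O(\mu).$$
Passing to the limit in Riemann sums gives
$$\frac Y\mu\to\ell^2\int_0^\infty t\,(\operatorname{Im}U_{\varepsilon_0})^2dt,\qquad\frac S{\mu^2}\to\ell\int_0^\infty\operatorname{Re}U_{\varepsilon_0}\operatorname{Im}U_{\varepsilon_0}\,dt .$$
By (12), the $\beta$-derivative of $\lambda(\mu,\beta\mu)/\mu$ converges uniformly on $K$. Fact (F3) identifies the limit. ∎

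**The zero of $\Psi$ is simple.** Substitute $v=V(u)$ in the numerator in (F3). It becomes $\int_{-1/3}^\infty e^{-v/\zeta}w(v)\,dv$, where $w$ is expressed through the positive decreasing function $r(u)=2/(\sqrt u\,(1+u))$:

* For $-\frac13<v<0$ there are two preimages $u_-<1<u_+$, and $w(v)=r(u_+)-r(u_-)<0$.
* For $v>0$ there is one preimage $u_+>1$, and $w(v)=r(u_+)>0$.

Thus $vw(v)>0$ for $v\ne0$, and the numerator has positive derivative in $\zeta$. Hence $\Psi'(c_*)>0$.

By Theorem 1 and (F2), for $\mu\ge1$ every positive zero of $\lambda(\mu,\cdot)$ has $b/\mu$ in a fixed compact interval $K\subset(0,\infty)$. Enlarge $K$ so that $\sqrt{2c_*}$ lies in its interior. Proposition 8 then shows that for large $\mu$ there is exactly one positive zero $b_c$. It also gives $\partial_b\lambda(\mu,b_c)>0$ and $b_c/\mu\to\sqrt{2c_*}$.

In both ranges of $\mu$, analyticity of $b_c$ follows from Theorem 1 and the implicit function theorem.

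## 6. The limit $\mu\to-\infty$

Put $M=-\mu$ and $b=\beta M^2$, and let $\Gamma_M(\beta)=G/M$. By (1), $m\le1/M$ and $Es^3\le6/M^3$. In particular,
$$\lambda/M=\Gamma_M(\beta)-1+O(M^{-2}).\tag{15}$$

**The functions $\Gamma_M$ converge.** Use $Ms$ as the new radial variable. Equation (5) keeps its form, with density proportional to $e^{-s-s^2/(2M^2)}$, with $\beta$ in place of $b$, and with $p=(M^{-2}+i\beta)/2$. In this variable, $\Gamma_M=-2\operatorname{Re}(p\,Esg_1)$.

Let $M\to\infty$ and $\beta_M\to\beta$. Since $|g_n|\le1$, interior ODE estimates give a subsequence along which each $g_n$ converges locally uniformly. The limit is a uniformly bounded solution of (5) with density $e^{-s}$, $p=i\beta/2$ and $g_0=1$.

There is only one such solution, because by Lemma 3 the difference of two has zero energy. By dominated convergence, $\Gamma_M(\beta_M)$ tends to a limit $\Gamma(\beta)$ that does not depend on the sequence. Hence $\Gamma_M\to\Gamma$ locally uniformly.

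**The limit equals $1$ at most once.** Return to the original variable. By (11) and Cauchy–Schwarz, $Y\ge G^2/(\kappa^2Es^3)$. By (4), $|S|\le2\sqrt{XY}\le G/2$. So (12) gives, locally uniformly in $\beta>0$,
$$\Gamma_M'(\beta)=M\partial_b\lambda\ge\frac M{\kappa^2}\Big(\frac{2bM^3G^2}{3\kappa^2}-2G\Big)=\frac{2\Gamma(\beta)^2}{3\beta^3}+o(1).$$
Integrating and passing to the limit shows that $\Gamma$ is nondecreasing on $(0,\infty)$, and strictly increasing wherever it is nonzero.

**Conclusion.** At $b=b_c$ we have $\kappa m\ge G=M+2m$, so $\kappa>M^2$. Together with (F2), this shows that $b_c/M^2$ is bounded and that its limit points are at least $1$. By (15), each limit point solves $\Gamma(\beta)=1$. There is therefore exactly one limit point $\beta_*$, and $b_c\sim\beta_*\mu^2$. This completes the proof of Theorem 2. ∎

## References

[AM] M. Avellaneda, A. Majda, An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows, *Comm. Math. Phys.* 138 (1991).

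[B] P. H. Baxendale, Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise, *Probab. Theory Related Fields* (2025), 375–425. Numbering follows arXiv:2312.03962.

[BCLR] M. Breden, H. Chu, J. S. W. Lamb, M. Rasmussen, Rigorous enclosure of Lyapunov exponents of stochastic flows, arXiv:2411.07064.

[CE] D. Chemnitz, M. Engel, Positive Lyapunov exponent in the Hopf normal form with additive noise, *Comm. Math. Phys.* 402 (2023); arXiv:2212.06547.

[DELR] T. S. Doan, M. Engel, J. S. W. Lamb, M. Rasmussen, Hopf bifurcation with additive noise, *Nonlinearity* 31 (2018); arXiv:1710.09649.

[DNR] R. E. L. DeVille, N. Sri Namachchivaya, Z. Rapti, Stability of a stochastic two-dimensional non-Hamiltonian system, *SIAM J. Appl. Math.* 71 (2011).

[ELR] M. Engel, J. S. W. Lamb, M. Rasmussen, Bifurcation analysis of a stochastically driven limit cycle, *Comm. Math. Phys.* 365 (2019); arXiv:1606.01137.

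[JM] R. Johnson, J. Moser, The rotation number for almost periodic potentials, *Comm. Math. Phys.* 84 (1982).

[LZ] Z. Lian, J. Zhang, Uniqueness of SRB measures for stochastic differential equations, arXiv:2611.01725.

[T] D. J. Thouless, A relation between the density of states and range of localization for one dimensional random systems, *J. Phys. C* 5 (1972).
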